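\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Profinite Poincar\'e Duality Groups]{Finiteness Properties of Profinite Poincar\'e Duality Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are two definitions of a profinite Poincar\'e duality group at a prime $p$: that of Tate, and that of Symonds and Weigel, which also demands type $\FP_\infty$. We show that they are inequivalent, answering a question left open by Kochloukova and Zalesskii, and we determine exactly where they diverge. A Poincar\'e duality group of dimension $n \leq 2m+1$ and type $\FP_m$ is of type $\FP_\infty$. For every $m \geq 0$ and $n \geq 2m+2$, we construct a prosoluble group which satisfies Poincar\'e duality in dimension $n$ at every prime and is of type $\FP_m$ over $\hat{\Z}$, but is of type $\FP_{m+1}$ over no $\Z_p$. These groups are finitely generated for $m \geq 1$ and finitely presented for $m \geq 2$. Finally, we find counterexamples among the normal subgroups of the profinite completion of a fibred $3$-manifold group.
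\end{abstract}

\maketitle

\section*{Introduction}

An abstract group $G$ is a Poincar\'e duality group of dimension $n$ if cap product with a fundamental class identifies $H^i(G,-)$ with $H_{n-i}(G,-)$, up to an orientation character. No finiteness hypothesis is needed in the definition: by results of Brown \cite{Brown} and Strebel \cite{Strebel}, such a group is automatically of type $\FP_\infty$.

For profinite groups two definitions are in use. Tate's asks that cup product give a perfect duality between the cohomology groups of finite $p$-primary modules; see \cite[Chapter I]{Serre} and \cite[Chapter III]{NSW}. The definition of Symonds and Weigel \cite{S-W} requires in addition that $G$ be of type $\FP_\infty$ over $\Z_p$. The two agree for pro-$p$ groups. Kochloukova and Zalesskii \cite{K-Z} call these groups $\PD_n$-groups at $p$ and \emph{strong} $\PD_n$-groups at $p$, respectively, and leave open whether every $\PD_n$-group at $p$ is strong. The closest result we know is due to Corob Cook, Gheorghiu, Marlasca Aparicio and Wasserman \cite[Theorem 6.5]{CGMW}, who recently found the first profinite duality group not of type $\FP_\infty$. Their group has cohomological dimension $1$, is not finitely generated, and does not satisfy Poincar\'e duality.

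In this paper we answer the question in the negative, and find the exact amount of finiteness that must be assumed. Our main result, Theorem \ref{main}, says that \emph{type $\FP_m$ implies type $\FP_\infty$ for $\PD_n$-groups at $p$ if and only if $n \leq 2m+1$}. In particular the two definitions first differ in dimension $2$. Among finitely generated groups they first differ in dimension $4$, and among finitely presented groups in dimension $6$. For each $m$ and $n \geq 2m+2$, a single torsion-free prosoluble group is a counterexample at all primes simultaneously.

The paper is arranged as follows. Section \ref{prelim} fixes the definitions and recalls that type $\FP_m$ amounts to a bound on $\dim H^i(G,M)/\dim M$, for $i \leq m$, which is uniform in $M$. The positive half of the main theorem follows at once.

In Section \ref{demushkin} we construct the two-dimensional examples. We let an abelian pro-$p'$ group act on a Demushkin group of infinite rank, in such a way that each character occurs in the abelianisation with finite multiplicity, but the multiplicities are unbounded. Demushkin groups of infinite rank were studied by Labute \cite{Labute}, and coprime actions on Demushkin groups by Wingberg \cite{Wingberg}.

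In Section \ref{higher} we move the failure of uniformity from degree $1$ to degree $m+1$, at the cost of $2m$ dimensions. For this we let a product of $m$ surface groups act through a sum map, a device which goes back to Stallings \cite{Stallings} and Bieri \cite{Bieri}. We then combine the groups obtained for the different primes.

Lastly, Section \ref{manifolds} shows that the phenomenon also occurs in the setting of \cite{K-Z}. For a suitable fibred $3$-manifold, the kernel of a generic map, within a one-parameter family, from the profinite completion of its fundamental group onto $\Z_p$ is a $\PD_2$-group at $p$ which is not strong. This section uses the vanishing theorem of Friedl and Vidussi \cite{F-V}, and is not needed for the main theorem.

\section{Duality and Finiteness Conditions}
\label{prelim}

Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. We write $k$ for an algebraic closure of $\F_p$.

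A profinite group $G$ is a \emph{$\PD_n$-group at $p$} if there are a discrete $G$-module $I$, isomorphic to $\Q_p/\Z_p$ as a group, and an isomorphism $H^n(G,I) \cong \Q_p/\Z_p$, such that the cup product
$$H^i(G,M) \times H^{n-i}(G,\Hom(M,I)) \rightarrow H^n(G,I) \cong \Q_p/\Z_p$$
is a perfect pairing of finite groups for every $i \in \Z$ and every finite $p$-primary $G$-module $M$. This is equivalent to being a Poincar\'e group of dimension $n$ at $p$ in the sense of \cite[(3.7.1)]{NSW}, by \cite[(3.4.6)]{NSW}. Such a group has $p$-cohomological dimension $n$. It is \emph{orientable} if $G$ acts trivially on $I$.

We will use the following extension theorem.

\begin{thm}[{\cite[(3.7.4)]{NSW}}]
\label{extension}
Let $K$ be a normal subgroup of a profinite group $G$, and suppose $G/K$ is a $\PD_b$-group at $p$.
\begin{enumerate}[(i)]
\item If $K$ is a $\PD_a$-group at $p$, then $G$ is a $\PD_{a+b}$-group at $p$.
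\item If $G$ is a $\PD_{a+b}$-group at $p$, and $H^i(U,\F_p)$ is finite for all $i$ and all open subgroups $U$ of $K$, then $K$ is a $\PD_a$-group at $p$.
\end{enumerate}
\end{thm}

\begin{lem}
\label{closure}
Let $G$ be a profinite group.
\begin{enumerate}[(i)]
\item Suppose $K$ is a normal pro-$p'$ subgroup of $G$. Then $H^i(G,M) \cong H^i(G/K,M^K)$ for all discrete $p$-primary $M$. If $G/K$ is a $\PD_n$-group at $p$, so is $G$.
\item Suppose $G$ is the inverse limit of a sequence of epimorphisms $G_{j+1} \rightarrow G_j$ between orientable $\PD_n$-groups at $p$. Suppose inflation $H^\ast(G_j,M) \rightarrow H^\ast(G_{j+1},M)$ is an isomorphism for all $j$ and all finite $p$-primary $G_j$-modules $M$. Then $G$ is a $\PD_n$-group at $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The first claim holds because $K$ has no cohomology in positive degrees with $p$-primary coefficients. For the second, inflate $I$ from $G/K$. For finite $p$-primary $M$ we have $M = M^K \oplus [M,K]$, so $\Hom(M,I)^K = \Hom(M^K,I)$. Thus the pairing for $G$ and $M$ is the pairing for $G/K$ and $M^K$.

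(ii) Inflation $H^\ast(G_j,M) \rightarrow H^\ast(G,M)$ is an isomorphism for every finite $p$-primary $G_j$-module $M$, and hence for $M = \Q_p/\Z_p$. It respects cup products, and every finite $G$-module is inflated from some $G_j$.
\end{proof}

For $R = \Z_p$ or $\hat{\Z}$, we say $G$ is \emph{of type $\FP_m$ over $R$} if the trivial module $R$ has a projective resolution by profinite $R \llbracket G \rrbracket$-modules whose terms are finitely generated in degrees at most $m$. Set
$$b_p^i(G) = \sup_M \frac{\dim H^i(G,M)}{\dim M},$$
where $M$ ranges over the non-zero finite $\F_p[G]$-modules. A finite-dimensional discrete $k[G]$-module is defined over a finite field, and the ratio is unchanged by extension or restriction of scalars. So we may equally take the supremum over such $k[G]$-modules. By the long exact sequence, simple modules suffice over either field.

The next lemma is well known; compare \cite{Damian} and \cite{Lubotzky} for degrees $1$ and $2$.

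\begin{lem}
\label{criterion}
Let $G$ be a profinite group and $m \leq \infty$.
\begin{enumerate}[(i)]
\item $G$ is of type $\FP_m$ over $\Z_p$ if and only if $b_p^i(G) < \infty$ for each $i \leq m$.
\item $G$ is of type $\FP_m$ over $\hat{\Z}$ if and only if $\sup_p b_p^i(G) < \infty$ for each $i \leq m$.
\end{enumerate}
\end{lem}
\begin{proof}
If the $i$th term of a projective resolution is generated by $c$ elements, then $\dim H^i(G,M) \leq c \dim M$ for all $M$.

Conversely, let $\Lambda = \Z_p \llbracket G \rrbracket$. Profinite $\Lambda$-modules have projective covers, so $\Z_p$ has a minimal resolution $P_\ast$, and $\Hom_\Lambda(P_i,M) = H^i(G,M)$ for simple $M$. Suppose $b_p^i(G) \leq c$ for an integer $c$. A simple module $M$, with $e = \dim \End_\Lambda(M)$, occurs $\dim H^i(G,M)/e$ times in the largest semisimple quotient of $P_i$, and $c \dim M/e$ times in that of $\Lambda^c$. So the latter quotient maps onto the former. By projectivity and Nakayama's lemma, $\Lambda^c$ maps onto $P_i$. This proves (i). For (ii), take the product of these resolutions over all $p$.
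\end{proof}

Finitely generated groups are of type $\FP_1$ over $\hat{\Z}$. By a theorem of Lubotzky \cite[Theorem 0.3]{Lubotzky}, a finitely generated profinite group $G$ is finitely presented if and only if $\sup_p b_p^2(G) < \infty$, that is, if and only if it is of type $\FP_2$ over $\hat{\Z}$.

\begin{prop}
\label{positive}
Let $G$ be a $\PD_n$-group at $p$ of type $\FP_m$ over $\Z_p$. If $n \leq 2m+1$, then $G$ is of type $\FP_\infty$ over $\Z_p$.
\end{prop}
\begin{proof}
The $\F_p[G]$-modules $M$ and $\Hom(M,I)$ have the same dimension, so duality gives $b_p^i(G) \leq b_p^{n-i}(G)$. If $i > m$ then $n-i \leq m$. Now apply Lemma \ref{criterion}.
\end{proof}

\section{Demushkin Groups with Operators}
\label{demushkin}

Fix a prime $p$. For a free pro-$p$ group $F$ of finite rank, we identify $[F,F]/[F,F,F]$ with $\bigwedge^2 F^{ab}$. An element of $\bigwedge^2 V$ is \emph{unimodular} if the corresponding map $V^\ast \rightarrow V$ is an isomorphism.

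\begin{lem}
\label{operators}
Let $\Delta$ be a finite group of order prime to $p$.
\begin{enumerate}[(i)]
\item Let $V$ be a $\Z_p[\Delta]$-lattice and let $\omega \in \bigwedge^2 V$ be fixed by $\Delta$. Then there are a free pro-$p$ group $F$ with a $\Delta$-action, an equivariant isomorphism $F^{ab} \cong V$, and an element $r \in [F,F]$ which is fixed by $\Delta$ and maps to $\omega$.
\item Let $\Delta$ act on a non-trivial free pro-$p$ group $F$ of finite rank, fixing an element $r \in [F,F]$ whose image in $\bigwedge^2 F^{ab}$ is unimodular. Let $R$ be the normal closure of $r$. Then $(F/R) \rtimes \Delta$ is an orientable $\PD_2$-group at $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take $F$ free with $F^{ab} = V$. The map $\Aut(F) \rightarrow \Aut(V)$ is onto and has pro-$p$ kernel, so the action of $\Delta$ lifts by the Schur--Zassenhaus theorem. As the action is coprime, the fixed points of $\Delta$ in $[F,F]$ map onto those in $\bigwedge^2 V$.

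(ii) By unimodularity the cup product on $H^1(F/R,\F_p)$ is non-degenerate. So $F/R$ is an infinite Demushkin group, and hence a $\PD_2$-group \cite[I.4.5]{Serre}. The group $R/[R,F]$ is generated by $r$, and is isomorphic to $\Z_p$ because $r$ has infinite order in $\bigwedge^2 F^{ab}$. Since $R \leq [F,F]$, the five-term exact sequence gives
\begin{equation}
\label{top}
H^2(F/R,\Z/p^\nu) \cong \Hom(R/[R,F],\Z/p^\nu) \cong \Z/p^\nu.
\end{equation}
By duality, the $p^\nu$-torsion of the dualising module has $p^\nu$ fixed points, for every $\nu$. Thus $F/R$ is orientable.

As $\Delta$ fixes $r$, it acts trivially on \eqref{top}, so the duality pairings of $F/R$ are $\Delta$-invariant. An invariant perfect pairing of finite $p$-groups restricts to a perfect pairing between the $\Delta$-fixed points. These fixed points are the cohomology groups of $(F/R) \rtimes \Delta$.
\end{proof}

List the primes other than $p$ as $\ell_1, \ell_2, \ldots$, and put
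$$C = \prod_{j \geq 1} \Z_{\ell_j}, \qquad A = C \times C.$$
A \emph{character} will mean a continuous homomorphism to the discrete group $k^\times$. We write characters of $A$ as pairs $(\chi,\xi)$ of characters of $C$.

For $j \geq 1$, let $J_j$ be the augmentation ideal of $\Z_p[\Z/\ell_j]$, and let
$$W_j = J_j \otimes_{\Z_p} \Z_p[\Z/\ell_j], \qquad V_j = W_j \oplus W_j^\ast.$$
These are lattices for $(\Z/\ell_j)^2$, and hence for $A$. Both $W_j \otimes k$ and $W_j^\ast \otimes k$ are the sum, with multiplicity one, of the characters $(\chi,\xi)$ for which $\chi$ has order exactly $\ell_j$ and $\xi^{\ell_j} = 1$. If $(e_i)$ is a basis of $W_j$ with dual basis $(e_i^\ast)$, then $\sum_i e_i \wedge e_i^\ast \in \bigwedge^2 V_j$ is invariant and unimodular. Let $F_j$ and $r_j$ be given by Lemma \ref{operators}(i) for these data, with $\Delta = (\Z/\ell_j)^2$. Also let $F_0$ be the free pro-$p$ group on $x,y$, with trivial $A$-action, and let $r_0 = [x,y]$.

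Define
$$D_j = (F_0 \amalg F_1 \amalg \cdots \amalg F_j)/\langle\!\langle r_0 r_1 \cdots r_j \rangle\!\rangle,$$
where $\amalg$ is the free pro-$p$ product. Then $A$ acts on $D_j$ through a finite quotient, and killing $F_{j+1}$ gives an equivariant epimorphism $D_{j+1} \rightarrow D_j$. So $A$ acts continuously on the pro-$p$ group
$$D = \varprojlim D_j.$$

\begin{lem}
\label{cohD}
As $A$-modules, $H^0(D,k)$ and $H^2(D,k)$ are trivial of dimension $1$, and $H^i(D,k) = 0$ for $i > 2$. Moreover
$$H^1(D,k) \cong k^2 \oplus \bigoplus_{(\chi,\xi)} (\chi,\xi)^{\oplus 2},$$
where the sum is over the pairs for which $\chi$ has prime order $\ell$ and $\xi^\ell = 1$.
\end{lem}
\begin{proof}
We have $H^i(D,k) = \varinjlim H^i(D_j,k)$. The abelianisation of $D_j$ is $\Z_p^2 \oplus V_1 \oplus \cdots \oplus V_j$, which gives the formula for $H^1$. The relator of $D_{j+1}$ maps to that of $D_j$, so by \eqref{top} the transition maps in degree $2$ are isomorphisms of trivial modules of dimension $1$. Each $D_j$ has cohomological dimension $2$.
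\end{proof}

Let $N = D \rtimes C$, where $C$ acts as the \emph{first} factor of $A$. Although $D$ has infinite first cohomology, $N$ satisfies Poincar\'e duality.

\begin{prop}
\label{dimtwo}
$N$ is a $\PD_2$-group at $p$.
\end{prop}
\begin{proof}
Put $N_j = D_j \rtimes (\Z/\ell_1 \times \cdots \times \Z/\ell_j)$. This is an orientable $\PD_2$-group at $p$ by Lemma \ref{operators}(ii), since a direct sum of unimodular elements is unimodular. The group $\varprojlim N_j = D \rtimes \prod_j \Z/\ell_j$ is the quotient of $N$ by a normal pro-$p'$ subgroup. So, by Lemma \ref{closure}, it suffices to show that
$$H^i(N_j,M) \rightarrow H^i(N_{j+1},M)$$
is an isomorphism for all $i$ and all finite $p$-primary $N_j$-modules $M$.

The kernel $L$ of $N_{j+1} \rightarrow N_j$ is the normal closure of $F_{j+1}$ and the subgroup $Z = \Z/\ell_{j+1}$. We claim that it is the normal closure of $Z$ alone. Indeed, modulo the latter, $F_{j+1}$ becomes a pro-$p$ group whose abelianisation is a quotient of the coinvariants $(V_{j+1})_Z$. These are zero, because $Z$ acts on $V_{j+1} \otimes k$ by non-trivial characters. So this pro-$p$ group is trivial, as claimed.

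Thus $L$ is generated by elements of order $\ell_{j+1}$, and $H^1(L,M) = \Hom(L,M) = 0$. By the five-term exact sequence, inflation is bijective in degrees $0$ and $1$, and injective in degree $2$. By duality, $H^2(N_j,M)$ and $H^2(N_{j+1},M)$ are both dual to the finite group $\Hom(M,\Q_p/\Z_p)^{N_j}$. So inflation is bijective in degree $2$ as well. In higher degrees both sides vanish.
\end{proof}

\begin{rem}
This already separates the two definitions. If $\chi$ is a character of $C$ of prime order $\ell$, then $H^1(N,\chi) = (H^1(D,k) \otimes \chi)^C$ has dimension $2\ell$ by Lemma \ref{cohD}. So $b_p^1(N) = \infty$, and $N$ is not of type $\FP_1$ over $\Z_p$.
\end{rem}

\section{Groups of Type $\FP_m$ but not $\FP_{m+1}$}
\label{higher}

Let $\Gamma$ be the fundamental group of the closed orientable surface of genus $2$, and let $S$ be its prosoluble completion. We first record some standard facts about $S$.

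\begin{lem}
\label{surface}
For every prime $p$, the group $S$ is a $\PD_2$-group at $p$. For a finite-dimensional discrete $k[S]$-module $W$, we have $\sum_i \dim H^i(S,W) \leq 6 \dim W$. If $W$ is a non-trivial character, then $H^\ast(S,W)$ is concentrated in degree $1$ and has dimension $2$.
\end{lem}
\begin{proof}
Let $\Gamma' \leq \Gamma$ be open in the prosoluble topology. Then $\Gamma'$ is a surface group, and its normal subgroups of index $p$ are also open. Every class in $H^1(\Gamma',\F_p)$ or $H^2(\Gamma',\F_p)$ restricts to zero on one of them. By Serre's criterion \cite[I.2.6, Exercise 1]{Serre}, $H^\ast(S,M) \cong H^\ast(\Gamma,M)$ for all finite $p$-primary $S$-modules $M$. The claims now follow from Poincar\'e duality for the surface and from its cell structure, which has $1$, $4$ and $1$ cells in dimensions $0$, $1$ and $2$.
\end{proof}

Fix $m \geq 0$ and put $B = S^m$. We keep the prime $p$ and the notation of Section \ref{demushkin}. Choose an epimorphism $\theta: S \rightarrow C$, and define
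$$\beta: B \rightarrow C, \qquad (s_1,\ldots,s_m) \mapsto \theta(s_1) + \cdots + \theta(s_m).$$
Let $C \times B$ act on $D$ through the map $(c,b) \mapsto (c,\beta(b)) \in A$, and set
$$G_p = D \rtimes (C \times B).$$

\begin{prop}
\label{oneprime}
The group $G_p$ has the following properties.
\begin{enumerate}[(i)]
\item It is a $\PD_{2m+2}$-group at $p$.
\item $b_p^i(G_p) \leq (2m+4)6^m$ for $i \leq m$.
\item $b_p^{m+1}(G_p) = \infty$.
\end{enumerate}
\end{prop}
\begin{proof}
The subgroup $N = D \rtimes C$ is normal in $G_p$, with quotient $S^m$. So (i) follows from Proposition \ref{dimtwo}, Lemma \ref{surface} and Theorem \ref{extension}(i).

Let $M$ be a simple discrete $k[G_p]$-module. The normal pro-$p$ subgroup $D$ acts trivially on it. Hence $M = \chi \otimes W$, where $\chi$ is a character of $C$, and $W = U_1 \otimes \cdots \otimes U_m$ for simple $k[S]$-modules $U_a$. For a character $\xi$ of $C$, the K\"unneth formula gives
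\begin{equation}
\label{kunneth}
H^\ast(B,\xi\beta \otimes W) \cong \bigotimes_{a=1}^m H^\ast(S,\xi\theta \otimes U_a).
\end{equation}
By Lemma \ref{surface}, this has total dimension at most $6^m \dim M$.

Since $C$ is pro-$p'$, the Lyndon--Hochschild--Serre spectral sequence for $D \lhd G_p$ takes the form
$$E_2^{r,s} = H^r\bigl(B,(H^s(D,k) \otimes \chi)^C \otimes W\bigr) \Rightarrow H^{r+s}(G_p,M).$$
We use Lemma \ref{cohD} to compute it. If $\chi$ is trivial, $E_2$ consists of four copies of $H^\ast(B,W)$, so $\dim H^i(G_p,M) \leq 4 \cdot 6^m \dim M$. If $\chi$ is non-trivial and not of prime order, $E_2 = 0$. If $\chi$ has prime order $\ell$, only the row $s=1$ can be non-zero, and we get
\begin{equation}
\label{sum}
H^i(G_p,M) \cong \bigoplus_{\xi^\ell = 1} H^{i-1}(B,\xi\beta \otimes W)^{\oplus 2}.
\end{equation}

Suppose $i \leq m$ in \eqref{sum}. If the summand indexed by $\xi$ is non-zero, then \eqref{kunneth} is non-zero in degree $i-1 < m$. So one of its factors is non-zero in degree $0$, which forces $U_a \cong (\xi\theta)^{-1}$ for some $a$. As $\theta$ is onto, this happens for at most $m$ characters $\xi$. Hence $\dim H^i(G_p,M) \leq 2m \cdot 6^m \dim M$, proving (ii).

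For (iii), take $W = k$ and $i = m+1$ in \eqref{sum}. For each $\xi \neq 1$, the group $H^m(B,\xi\beta)$ has dimension $2^m$, by \eqref{kunneth} and Lemma \ref{surface}. So the one-dimensional module $\chi$ satisfies
$$\dim H^{m+1}(G_p,\chi) \geq 2^{m+1}(\ell-1),$$
and $\ell$ can be any prime other than $p$.
\end{proof}

To combine the groups $G_p$, we exhibit a common quotient of them. Define $D \rightarrow \Z_p$ by sending $x$ to $1$, and sending $y$ and all the $F_j$, $j \geq 1$, to $0$. Let $K_p$ be the kernel. This map is $A$-invariant, and $x$ is fixed by $A$. Since $\Z_p \times C = \hat{\Z}$, we obtain
$$G_p = K_p \rtimes Q, \qquad Q = \langle x \rangle \times C \times B \cong \hat{\Z} \times B.$$
Here $K_p$ is a pro-$p$ group, and the isomorphism type of $Q$ does not depend on $p$.

\begin{lem}
\label{generators}
If $m \geq 1$, then $K_p$ is generated by the $Q$-conjugates of three elements.
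\end{lem}
\begin{proof}
We have $D^{ab} = \Z_p^2 \times \prod_j V_j$. Each $W_j$ is a direct factor of the ring $\Z_p \llbracket A \rrbracket$, and these factors correspond to disjoint sets of characters. So $\prod_j W_j$ is a cyclic $\Z_p \llbracket A \rrbracket$-module, and likewise so is $\prod_j W_j^\ast$. Lift generators of these two modules to elements $u,v \in K_p$. As $D$ is pro-$p$, it is generated by $x$, $y$ and the $A$-conjugates of $u$ and $v$.

Since $m \geq 1$, the map $C \times B \rightarrow A$ is onto. So if $L \leq K_p$ is the subgroup generated by the $Q$-conjugates of $y$, $u$ and $v$, then $LQ = G_p$. Therefore $L = K_p$.
\end{proof}

We can now prove the main theorem.

\begin{thm}
\label{main}
Let $m$ and $n$ be non-negative integers.
\begin{enumerate}[(i)]
\item If $n \leq 2m+1$, then every $\PD_n$-group at $p$ of type $\FP_m$ over $\Z_p$ is of type $\FP_\infty$ over $\Z_p$.
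\item If $n \geq 2m+2$, then there is a torsion-free prosoluble group $G$ of type $\FP_m$ over $\hat{\Z}$ such that, for every prime $p$, $G$ is a $\PD_n$-group at $p$ and is not of type $\FP_{m+1}$ over $\Z_p$. It is finitely generated if $m \geq 1$, and finitely presented if $m \geq 2$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is Proposition \ref{positive}. For (ii), suppose first that $n = 2m+2$, and put
$$G = \Bigl(\prod_p K_p\Bigr) \rtimes Q,$$
with $Q = \hat{\Z} \times B$ acting on each factor as above. This is an extension of a pronilpotent group by a prosoluble group, so it is prosoluble.

For each $p$, the projection $G \rightarrow G_p$ is onto, and its kernel $\prod_{q \neq p} K_q$ is pro-$p'$. By Lemma \ref{closure}(i), $G$ is a $\PD_n$-group at $p$, and $b_p^i(G) = b_p^i(G_p)$ for all $i$. The bound in Proposition \ref{oneprime}(ii) is independent of $p$, so $G$ is of type $\FP_m$ over $\hat{\Z}$ by Lemma \ref{criterion}. By Proposition \ref{oneprime}(iii), it is not of type $\FP_{m+1}$ over any $\Z_p$. It is torsion-free because its $p$-cohomological dimension is finite for all $p$.

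Let $m \geq 1$, and let $y_p,u_p,v_p \in K_p$ be the elements given by Lemma \ref{generators}. The subgroup of $\prod_p K_p$ generated by the single element $(y_p)_p$ contains each $y_p$, as its $p$-component. The same holds for $(u_p)_p$ and $(v_p)_p$. So these three elements, together with $4m+1$ generators of $Q$, generate $G$. If $m \geq 2$, then $G$ is finitely presented by Lubotzky's theorem.

For $n = 2m+2+d$ with $d > 0$, use $G \times \hat{\Z}^d$. It is a $\PD_n$-group at every prime by Theorem \ref{extension}(i). The spectral sequence for the normal subgroup $G$ gives
$$b_p^i(G \times \hat{\Z}^d) \leq \sum_{a} \binom{d}{a} b_p^{i-a}(G).$$
Since $G$ is a retract, we also have $b_p^{m+1}(G \times \hat{\Z}^d) \geq b_p^{m+1}(G) = \infty$. The remaining properties are inherited from $G$.
\end{proof}

Taking $m = 0,1,2$ gives the following.

\begin{cor}
Let $p$ be a prime.
\begin{enumerate}[(i)]
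\item Every $\PD_n$-group at $p$ is strong if and only if $n \leq 1$.
\item Every finitely generated $\PD_n$-group at $p$ is strong if and only if $n \leq 3$.
\item Every finitely presented $\PD_n$-group at $p$ is strong if and only if $n \leq 5$.
\end{enumerate}
\end{cor}

\begin{rem}
For $m=1$ and each $n \geq 4$, the group in Theorem \ref{main}(ii) is finitely generated and satisfies Poincar\'e duality at every prime, but is not finitely presented. Abstract Poincar\'e duality groups which are not finitely presented were constructed, in the same dimensions, by Davis \cite{Davis}. His groups, unlike these, are necessarily of type $\FP_\infty$.
\end{rem}

\section{Examples from $3$-Manifolds}
\label{manifolds}

We start with a $3$-manifold in which a fibred class is accompanied by many non-fibred ones.

\begin{lem}
\label{nonfibred}
There are a closed orientable $3$-manifold $X$ and classes $t,u \in H^1(X;\Z)$ with the following properties: $(t,u): \pi_1X \rightarrow \Z^2$ is onto, $t$ is the class of a fibration over the circle with fibre of genus $3$, and $t+au$ is not fibred for any integer $a \geq 2$.
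\end{lem}
\begin{proof}
Let $P$ be a sphere with four holes, and let $\Sigma$ be its double. Take the class in $H^1(P;\Z)$ with values $1,-1,1,-1$ on the four boundary components, and pull it back along the folding map to $u \in H^1(\Sigma;\Z)$. Choose simple closed curves $\gamma,\delta \subset P$ which meet in two points, with $\gamma$ enclosing the first and second holes and $\delta$ the second and third.

Both curves lift to the infinite cyclic cover defined by $u$; call its deck transformation $z$. The two intersection points have opposite signs and differ by a loop around the second hole. So the equivariant intersection number of the lifts is $1-z$, up to a unit of $\Z[z^{\pm 1}]$.

Let $X$ be the mapping torus of the product of Dehn twists $\psi = T_\gamma^2 T_\delta$. Let $t$ be the fibre class, and extend $u$ to $X$ using the lift $\tilde{\psi}$ given by twisting along the lifted curves. The homology $H_\ast(\Sigma;\Q(z))$ is concentrated in degree $1$ and has dimension $4$. The lifted twists act on it as transvections along $\gamma$ and $\delta$, so
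$$\det(1-s\tilde{\psi}) = (1-s)^2\Bigl(1-\bigl(2 \pm 2(2-z-z^{-1})\bigr)s+s^2\Bigr).$$
Up to a signed monomial, this is the Reidemeister torsion of $X$ over $\Q(s,z)$; see \cite{Turaev} for background on torsion.

Suppose $t+au$ is fibred. Then the chain complex is still acyclic over $\Q(s)$ after the substitution $z = s^a$. Its torsion is obtained by making the same substitution above, since one choice of minors computes both torsions. For $a \geq 2$ the result has leading coefficient $\pm 2$. But the torsion of a primitive fibred class is $\pm s^j \det(1-sh)/(1-s)^2$, where $h$ is an invertible integer matrix, and this has leading coefficient $\pm 1$.
\end{proof}

Write $\pi = \pi_1X$. For $\alpha \in \Z_p$, let $\phi_\alpha: \hat{\pi} \rightarrow \Z_p$ be the epimorphism extending $t+\alpha u$, and let $N_\alpha$ be its kernel.

\begin{thm}
\label{generic}
Let $p$ be any prime.
\begin{enumerate}[(i)]
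\item If $\alpha \in \Z_p$ is irrational, then $N_\alpha$ is a $\PD_2$-group at $p$.
\item For all $\alpha$ outside a meagre subset of $\Z_p$, the group $N_\alpha$ is not of type $\FP_1$ over $\Z_p$.
\end{enumerate}
\end{thm}
\begin{proof}
As an extension of a surface group by $\Z$, the group $\pi$ is good \cite[I.2.6, Exercise 2]{Serre}. That is, $\hat{\pi}$ and $X$ have the same homology and cohomology with finite coefficients. In particular $\hat{\pi}$ is a $\PD_3$-group at $p$.

Let $M$ be a finite $\F_p[\hat{\pi}]$-module. Let $E$ be the cellular chain complex of $X$ with coefficients in $M \otimes \F_p[\Z^2]$, with $\pi$ acting on the second factor through $(t,u)$. Identify $\F_p \llbracket \Z_p \rrbracket$ with $\F_p \llbracket T \rrbracket$, and let $E_\alpha$ be the base change of $E$ along
$$\F_p[\Z^2] \rightarrow \F_p \llbracket T \rrbracket, \qquad (i,j) \mapsto (1+T)^{i+\alpha j}.$$
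This is a finite complex of finitely generated free $\F_p \llbracket T \rrbracket$-modules. By Shapiro's lemma, goodness and passage to the inverse limit,
$$H_i(N_\alpha,M) \cong H_i(E_\alpha).$$

(i) The class $t$ is fibred, so specialising $E$ along $t$ gives a complex of $\F_p[s^{\pm 1}]$-modules with finite homology. Ranks of matrices cannot increase under specialisation, so $E$ is acyclic over the field of fractions of $\F_p[\Z^2]$. For irrational $\alpha$, the map $\F_p[\Z^2] \rightarrow \F_p \llbracket T \rrbracket$ is injective. Hence each $H_i(E_\alpha)$ is a finitely generated torsion module, so it is finite.

Every open subgroup $U$ of $N_\alpha$ has the form $N_\alpha \cap U'$ with $U'$ open in $\hat{\pi}$. Then $\F_p[N_\alpha/U]$ is a direct summand of the restriction of $\F_p[\hat{\pi}/U']$. So the groups $H_i(U,\F_p)$, and their duals $H^i(U,\F_p)$, are finite. Now apply Theorem \ref{extension}(ii).

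(ii) Let $a \geq 2$ be an integer. Friedl and Vidussi \cite[Theorem 1.1]{F-V} prove that a non-fibred class on a closed orientable $3$-manifold has vanishing twisted Alexander polynomial for some finite quotient of the fundamental group. Thus $\pi$ has a finite quotient $\Delta$ for which $H_1(X;\Z[\Delta][s^{\pm 1}])$, formed using $t+au$, has positive rank over $\Z[s^{\pm 1}]$. The rank of homology cannot decrease on reduction modulo $p$. So, for $M = \F_p[\Delta]$, the module $H_1(E_a)$ has positive rank over $\F_p \llbracket T \rrbracket$.

Suppose $\alpha \equiv a \pmod{p^e}$. Then $E_\alpha$ and $E_a$ agree modulo $T^{p^e}$, and the universal coefficient theorem gives
$$p^e \leq \dim H_1(E_a/T^{p^e}E_a) = \dim H_1(E_\alpha/T^{p^e}E_\alpha) \leq \dim H_1(N_\alpha,M) + \dim H_0(N_\alpha,M).$$
Passing to the dual module, we get $b_p^1(N_\alpha) \geq p^e/\dim M - 1$, where $M$ depends on $a$ but not on $e$.

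It follows that, for each $c$, the set of $\alpha$ with $b_p^1(N_\alpha) > c$ contains a neighbourhood of every integer $a \geq 2$. These integers are dense in $\Z_p$. So $b_p^1(N_\alpha) = \infty$ on a countable intersection of dense open sets, and Lemma \ref{criterion} completes the proof.
\end{proof}

By Baire's theorem, both conclusions hold for a dense set of $\alpha$. For these $\alpha$, the strong $\PD_3$-group $\hat{\pi}$ is an extension by $\Z_p$ of a $\PD_2$-group at $p$ which is neither strong nor finitely generated.

\end{document}
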